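# On Submodularity and Reachable Volume in Networks with Constrained Actuators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guarantees for greedy actuator placement rest on the submodularity of the log determinant of the controllability Gramian, which measures the volume reachable with unconstrained inputs of unit energy. Once actuators saturate, reachable sets are no longer ellipsoids and their log-volume is not submodular. We show that a fixed fraction of submodularity always survives, and we determine this fraction exactly. For every linear network and arbitrary convex constraints on its actuators, the log-volume of the reachable set has submodularity ratio at least $0.6484\ldots$, the fixed point of the binary entropy function. We also find the exact constant when the actuators share an $L^q$ budget. The constants do not depend on the dynamics, the dimension or the number of actuators. Under hard constraints, the greedy algorithm therefore attains $47.7\%$ of the optimal gain, whereas attaining $61.4\%$ is NP-hard. The guarantees follow from one sharp, dimension-free inequality for infimal convolutions, proved by optimal transport.

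## I. Introduction

Much recent work on the control of large networks asks where a limited number of actuators should be placed. Rank and structural conditions [1] decide whether a placement controls the network, and metrics built from the controllability Gramian say how well it does so [2], [3]. Summers, Cortesi and Lygeros [3] showed that the log determinant of the Gramian is a submodular function of the actuator set. Greedy placement then obtains a fraction $1-1/e$ of the best possible gain [4] on every network. Such a universal guarantee is rare. The trace of the inverse Gramian turned out not to have the corresponding property [5], and the guarantees for it and for related metrics depend on spectral data of the system [6], [7].

The Gramian, however, describes actuators whose only limitation is total energy. Physical actuators have amplitude, rate and storage limits, and some act in only one direction. Early placement criteria for spacecraft were formulated with bounded inputs for this reason [8], and saturation determines which states of an unstable plant can be recovered at all [9]. Constrained systems are among the open directions listed in [3]. To our knowledge, no constant-factor guarantee is known for their reachable volume.

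The obstacle is geometric. Under separate constraints, the reachable set is the Minkowski sum of the sets reached by the individual actuators. Amplitude-bounded scalar inputs produce zonoids, whose log-volume was conjectured to be submodular [10]. This conjecture was recently disproved [11], [12]. For general convex bodies, work originating in Ruzsa's sumset inequalities [13] has studied the least constant in
$$|K|\,|K+L_1+L_2|\le C_n\,|K+L_1|\,|K+L_2|,$$
where $|\cdot|$ is volume in $\mathbf R^n$. Bobkov and Madiman [14] proved $C_n\le 3^n$. Fradelizi, Madiman and Zvavitch [15] improved the base to the golden ratio and showed that $C_n\ge(4/3+o(1))^n$, with exponential growth found independently by Nayar and Tkocz. Versions for log-concave functions appear in [16]. Submodularity can thus fail by an additive amount of order $n$, which may exceed the entire gain from a placement.

This paper shows that the failure is nevertheless bounded in relative terms. For convex bodies in any dimension, and any number of summands,
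$$\frac{|K+L_1+\dots+L_m|}{|K|}\le\prod_{i=1}^m\left(\frac{|K+L_i|}{|K|}\right)^{1/\gamma_\infty},\qquad \gamma_\infty=0.6484\ldots,\tag{1}$$
and the exponent is optimal. We obtain (1) from an inequality for arbitrary convex input costs. That inequality also gives the optimal exponent for every $L^q$ budget, and it yields placement guarantees for energy, fuel, saturation and their combinations. We further show that the factor $1-1/e$ cannot be recovered by any efficient algorithm unless P = NP.

The proof applies the determinant inequality behind [3] at every point of a transport map. Representing Minkowski sums by sums of gradient maps is due to Alesker, Dar and Milman [17], following Gromov. Transport has been used to reduce mixed-volume inequalities to matrix inequalities in [18], [19], and one of our steps is a form of McCann's displacement convexity [20]. The new point is that the share of the baseline actuators enters only through a trace whose mean cancels, so that no dimensional constant remains.

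Section II sets up the model and the metric. Section III proves the main inequality and the placement guarantees. Section IV gives extremal examples and the hardness result. Section V concludes.

## II. Linear Network Models with Constrained Actuators

Let $V=\{1,\dots,M\}$ index the candidate actuators, and let the index $0$ stand for those already installed. A placement $S\subseteq V$ gives the system
$$\dot x(\tau)=Ax(\tau)+\sum_{i\in S\cup\{0\}}B_iu_i(\tau),\qquad x(0)=0,\quad x(\tau)\in\mathbf R^n,$$
on a horizon $[0,T]$. Each actuator has a convex input cost $J_i(u_i)\in[0,\infty]$ with $J_i(0)=0$. An infinite value marks an inadmissible input.

### A. Reachability costs

The least cost at which actuator $i$ alone reaches $x$ is
$$c_i(x)=\inf\Big\{J_i(u):\int_0^Te^{A(T-\tau)}B_iu(\tau)\,d\tau=x\Big\}.$$
We assume that the states reachable at unit cost form a bounded set, so that $c_i$ is a cost in the following sense.

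**Definition 1 (Cost).** A *cost* is a convex function $c:\mathbf R^n\to[0,\infty]$ with $c(0)=0$ and $\{c\le1\}$ bounded. It has *order* $q\in[1,\infty)$ if $c(\theta x)\le\theta^qc(x)$ for all $x$ and all $\theta\in(0,1]$. It has *order* $\infty$ if it takes only the values $0$ and $\infty$.

Every cost has order 1, and $c_i$ inherits the order of $J_i$. By superposition, the least total cost of reaching $x$ with the placement $S$ is the infimal convolution
$$c_S=c_0\,\square\,\big(\square_{i\in S}\,c_i\big),\qquad (c\,\square\,c')(x)=\inf_y\,\{c(y)+c'(x-y)\},$$
which is again a cost.

### B. Volumetric controllability metrics

For a cost $c$, put
$$Z(c)=\int_{\mathbf R^n}e^{-c(x)}dx=\int_0^\infty e^{-s}\,|\{c\le s\}|\,ds.$$
Costs grow at least linearly, so $Z(c)$ and $\int ce^{-c}$ are finite. As in [3], we assume that the installed actuators control the system, that is, $Z(c_0)>0$. Corollary 2 removes this assumption. Our metric is
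$$f(S)=\log\frac{Z(c_S)}{Z(c_0)}.$$
It is monotone increasing, and $f(\emptyset)=0$. It specializes as follows.

*1) Energy.* If $J_i(u)=\|u\|_{L^2}^2$, then $c_S(x)=x^TW_S^{-1}x$, where $W_S$ is the Gramian. Hence $f(S)=\frac12\log(\det W_S/\det W_\emptyset)$, the metric of [3].

*2) Hard constraints.* Let $J_i$ be $0$ on a convex set of admissible inputs and $\infty$ elsewhere. This covers amplitude, rate, sign and storage limits, and the order is $\infty$. If $\mathcal R_i$ is the reachable set of actuator $i$, then
$$\mathcal R_S=\mathcal R_0+\sum_{i\in S}\mathcal R_i,\qquad f(S)=\log\frac{|\mathcal R_S|}{|\mathcal R_0|}.$$
The states that can be steered to the origin form the set $-e^{-AT}\mathcal R_S$, so $f$ also measures the recoverable region.

*3) Shared budgets.* Let every $J_i$ be positively homogeneous of degree $q$, for instance $\|u\|_{L^q}^q$. The set reachable with total budget one is $\mathcal R_S=\{c_S\le1\}$. Since $Z(c_S)=\Gamma(1+n/q)|\mathcal R_S|$, the metric is again the log-ratio of volumes. Here $\mathcal R_S$ is the Firey $L_p$ sum of the individual reachable sets, with $1/p+1/q=1$ [21]. The case $q=1$ is a fuel budget and gives their convex hull.

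*4) Mixed costs.* Adding a hard constraint preserves the order. For example, energy subject to saturation has order 2.

**Remark 1.** Only superposition is used, so time-varying, delayed and discrete-time systems are also covered. In continuous time, an integral cost gives a convex $c_i$ even when its integrand is not convex [22]. On-off and quantized actuators are therefore included.

## III. Optimal Actuator Placement under Input Constraints

### A. Set functions and the submodularity ratio

The placement problem is to compute $f^*=\max_{|S|=k}f(S)$ and a set attaining it. Write $\Delta(a\,|\,S)=f(S\cup\{a\})-f(S)$. The greedy algorithm starts from $S_0=\emptyset$ and obtains $S_{j+1}$ by adding an element that maximizes $\Delta(a\,|\,S_j)$.

**Definition 2 (Submodularity ratio [23]).** A monotone set function has submodularity ratio at least $\gamma$ if, for all disjoint $S,O\subseteq V$,
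$$\gamma\,\big(f(S\cup O)-f(S)\big)\le\sum_{a\in O}\Delta(a\,|\,S).$$

Submodularity is the case $\gamma=1$. Our constants are defined through the binary entropy in natural logarithms:
$$H(\gamma)=-\gamma\log\gamma-(1-\gamma)\log(1-\gamma),\qquad t_\gamma=e^{1-H(\gamma)/\gamma},\qquad 0<\gamma\le1.$$
In particular $t_1=e$. For $q\in(1,\infty]$, let $\gamma_q\in(0,1)$ solve
$$t_\gamma=\gamma^{1/q},\qquad\text{equivalently}\qquad H(\gamma)+\frac\gamma q\log\gamma=\gamma.$$
The solution exists and is unique, because
$$\log t_\gamma-\frac1q\log\gamma=\sum_{j\ge1}\frac{\gamma^j}{j(j+1)}+\Big(1-\frac1q\Big)\log\gamma$$
increases strictly from $-\infty$ to $1$. We set $\gamma_1=0$. Numerically, $\gamma_2\approx0.523$ and $\gamma_\infty=H(\gamma_\infty)\approx0.6484$.

We need two standard facts about a convex function $w$. Its Hessian $D^2w$ is understood in the sense of Alexandrov and exists almost everywhere.

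**Theorem 1 (Brenier, McCann; see [20, Sec. 4] and [24, Chs. 2 and 4]).**

(a) If $w:\mathbf R^n\to\mathbf R$ is convex and $F\ge0$ is a Borel function, then $\int F(\nabla w)\det D^2w\le\int F$.

(b) Let $\nu$ and $\mu$ be probability densities on $\mathbf R^n$ that are positive almost everywhere. There is a convex $\psi:\mathbf R^n\to\mathbf R$ such that $\nabla\psi$ pushes $\nu$ forward to $\mu$, and $\nu=\mu(\nabla\psi)\det D^2\psi$ almost everywhere.

### B. Arbitrary convex costs

We begin with the matrix inequality that will be applied pointwise.

**Lemma 1.** Let $\gamma\in(0,1]$ and $t=t_\gamma$. If $G_0,\dots,G_m\succeq0$ have a nonsingular sum, then
$$\gamma\log\det\Big(\sum_{i=0}^mG_i\Big)\le\gamma\operatorname{tr}(G_0-I)+\sum_{i=1}^m\log\det(I+tG_i).$$

*Proof.* Let $G=\sum_{i\ge1}G_i$. Define $\varphi(\lambda)=\lambda$ for $\lambda\le1$ and $\varphi(\lambda)=1+\log\lambda$ for $\lambda\ge1$. Let $Q$ be obtained from $G$ by replacing each eigenvalue $\lambda$ by $\max(\lambda,1)$. Concavity of $\log\det$ and the bound $Q^{-1}\preceq I$ give
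$$\log\det(G_0+G)\le\log\det Q+\operatorname{tr}\big(Q^{-1}(G_0+G)\big)-n\le\operatorname{tr}(G_0-I)+\operatorname{tr}\varphi(G).$$

Next, the arithmetic-geometric mean inequality with weights $1-\gamma$ and $\gamma$ gives, for $\lambda>0$,
$$\log(1+t\lambda)\ge H(\gamma)+\gamma\log(t\lambda)=\gamma(1+\log\lambda).\tag{2}$$
For $\gamma<1$, equality holds when $t\lambda=\gamma/(1-\gamma)$. For $\lambda\le1$, concavity and (2) give $\log(1+t\lambda)\ge\lambda\log(1+t)\ge\gamma\lambda$. Therefore $\gamma\operatorname{tr}\varphi(G)\le\log\det(I+tG)$.

Finally, $\det(I+tG)\le\prod_{i\ge1}\det(I+tG_i)$. This is the submodularity of the log determinant used in [3]. It follows by induction from
$$\frac{\det(I+U+U')}{\det(I+U)}=\det\big(I+U'^{1/2}(I+U)^{-1}U'^{1/2}\big)\le\det(I+U'),\qquad U,U'\succeq0.\qquad\blacksquare$$

The following is our main inequality.

**Theorem 2.** Let $c_0,\dots,c_m$ be costs on $\mathbf R^n$ with $Z(c_0)>0$. Let $\gamma\in(0,1]$ and $\hat c_i(x)=\gamma\,c_i(x/t_\gamma)$. Then
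$$\gamma\log\frac{Z(c_0\,\square\,c_1\,\square\cdots\square\,c_m)}{Z(c_0)}\le\sum_{i=1}^m\log\frac{Z(c_0\,\square\,\hat c_i)}{Z(c_0)}.\tag{3}$$

*Proof.* Write $t=t_\gamma$ and $c=c_0\,\square\cdots\square\,c_m$. In Steps 1 to 3 we assume that each $c_i$ is finite and strongly convex with a Lipschitz gradient.

*Step 1: a common parametrization.* The conjugates $h_i=c_i^*$ are also strongly convex with Lipschitz gradients, and $c^*=\sum_{i=0}^mh_i$. For $\xi\in\mathbf R^n$ put $Y_i=\nabla h_i(\xi)$. The map $\xi\mapsto\sum_iY_i$ is a bi-Lipschitz bijection of $\mathbf R^n$. The equality case of Fenchel's inequality gives
$$c\Big(\sum_iY_i\Big)=\sum_i\big(\xi^TY_i-h_i(\xi)\big)=\sum_ic_i(Y_i).$$
By a change of variables,
$$\nu(\xi)=\frac1{Z(c)}\exp\Big(-\sum_{i=0}^mc_i(Y_i)\Big)\det\Big(\sum_{i=0}^mD^2h_i\Big)\tag{4}$$
is a probability density, positive almost everywhere. Let $\mathbf E$ denote expectation under $\nu$. Each $\mathbf E\,c_i(Y_i)$ is finite, because these nonnegative terms sum to $Z(c)^{-1}\int ce^{-c}$.

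Apply Theorem 1(b) with $\mu=e^{-c_0}/Z(c_0)$, and put $X=\nabla\psi$ and $P=D^2\psi$. Then $\mathbf E\,c_0(X)<\infty$, and almost everywhere $P\succ0$ and
$$\nu=Z(c_0)^{-1}e^{-c_0(X)}\det P.\tag{5}$$
Set $G_i=P^{-1/2}(D^2h_i)P^{-1/2}\succeq0$. Comparing (4) and (5) gives, almost everywhere,
$$\log\frac{Z(c)}{Z(c_0)}=\log\det\Big(\sum_{i=0}^mG_i\Big)+c_0(X)-\sum_{i=0}^mc_i(Y_i).\tag{6}$$

*Step 2: two families of test maps.* For a finite cost $\tilde c$ and a convex $w:\mathbf R^n\to\mathbf R$, Theorem 1(a) and (5) give
$$\frac{Z(\tilde c)}{Z(c_0)}\ge\mathbf E\Big[e^{c_0(X)-\tilde c(\nabla w)}\det\big(P^{-1/2}(D^2w)P^{-1/2}\big)\Big].\tag{7}$$

First take $\tilde c=c_0\,\square\,\hat c_i$ and $w=\psi+th_i$, where $i\ge1$. Then $\tilde c(X+tY_i)\le c_0(X)+\gamma c_i(Y_i)$. By (7) and Jensen's inequality,
$$\mathbf E\big[\log\det(I+tG_i)-\gamma c_i(Y_i)\big]\le\log\frac{Z(c_0\,\square\,\hat c_i)}{Z(c_0)}.\tag{8}$$

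Next take $\tilde c=c_0$ and $w=(1-\theta)\psi+\theta h_0$, where $\theta\in(0,1)$. Convexity gives $c_0(\nabla w)\le(1-\theta)c_0(X)+\theta c_0(Y_0)$. By (7) and Jensen's inequality,
$$\mathbf E\Big[\frac1\theta\log\det\Big(I+\frac{\theta}{1-\theta}G_0\Big)\Big]\le-\frac n\theta\log(1-\theta)+\mathbf E\big[c_0(Y_0)-c_0(X)\big].$$
The integrand on the left is nonnegative and tends to $\operatorname{tr}G_0$ as $\theta\downarrow0$. Fatou's lemma yields
$$\mathbf E\big[\operatorname{tr}(G_0-I)+c_0(X)-c_0(Y_0)\big]\le0.\tag{9}$$

*Step 3: combination.* Lemma 1 and (6) give, almost everywhere,
$$\gamma\log\frac{Z(c)}{Z(c_0)}\le\gamma\big[\operatorname{tr}(G_0-I)+c_0(X)-c_0(Y_0)\big]+\sum_{i=1}^m\big[\log\det(I+tG_i)-\gamma c_i(Y_i)\big].$$
Taking expectations and using (8) and (9) proves (3).

*Step 4: general costs.* For $\varepsilon,\delta>0$, the costs
$$c_i^{\varepsilon,\delta}=\Big(c_i\,\square\,\frac{\|\cdot\|^2}{2\varepsilon}\Big)+\frac\delta2\|\cdot\|^2$$
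have the regularity assumed above, so they satisfy (3). As $\delta\downarrow0$, every function inside a $Z$ in (3) decreases pointwise to its counterpart with $\delta=0$. The integrals converge by monotone convergence.

At $\delta=0$, each of these functions has the form $\tilde c\,\square\,\big(\|\cdot\|^2/(2\kappa\varepsilon)\big)$. Here $\tilde c$ is the corresponding function of the original costs, and $\kappa$ is $1$, $m+1$ or $1+t^2/\gamma$. As $\varepsilon\downarrow0$, this function increases to the lower semicontinuous hull of $\tilde c$. The hull differs from $\tilde c$ only on the boundary of its convex domain, which is a null set. Dominated convergence finishes the proof. $\blacksquare$

The choice $\gamma=1$ has a direct reading. For arbitrary convex costs, the joint gain of a group of actuators is at most the sum of the gains they would give individually if their input matrices were multiplied by $e$.

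### C. Hard constraints and shared budgets

When the costs have order $q>1$, no amplification is needed.

**Theorem 3.** If the costs $c_i$, $i\in V$, have order $q\in(1,\infty]$, then $f$ has submodularity ratio at least $\gamma_q$.

*Proof.* Let $\gamma=\gamma_q$, so that $t=t_\gamma=\gamma^{1/q}\le1$. For finite $q$,
$$c_a(x)\le t^qc_a(x/t)=\hat c_a(x).$$
For $q=\infty$ we have $t=1$ and $\hat c_a=c_a$. In both cases $Z(c_S\,\square\,\hat c_a)\le Z(c_S\,\square\,c_a)$. Now apply Theorem 2 with $c_S$ in place of $c_0$, and with the costs $c_a$, $a\in O$. $\blacksquare$

Section IV shows that $\gamma_q$ is optimal for every $q$. For purely quadratic costs the ratio is of course 1, by [3]. The constant $\gamma_2$ applies to all costs of order 2, including energy subject to saturation.

**Corollary 1.** Inequality (1) holds for all nonempty compact convex sets $K,L_1,\dots,L_m\subset\mathbf R^n$ with $|K|>0$. For such sets containing the origin and $1<p<\infty$, it holds for $L_p$ sums with $\gamma_q$ in place of $\gamma_\infty$, where $1/p+1/q=1$.

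*Proof.* For Minkowski sums, translate the sets to contain the origin and use their $0/\infty$ indicators as costs. For $L_p$ sums, use the $q$th powers of their gauges. $\blacksquare$

**Remark 2.** For Minkowski sums, the weaker exponent 2 can also be extracted from Ruzsa's inequality [13], although we have not seen this noted. This argument allows nonconvex compact $L_i$. Put $\alpha^n=\prod_i|K+L_i|/|K|$. Applied to the summands $K,L_1,\dots,L_m$, Ruzsa's inequality gives, for each $\varepsilon>0$, a compact $K'\subseteq K$ of positive volume with
$$\Big|K'+K+\sum_iL_i\Big|\le(1+\varepsilon)(2\alpha)^n|K'|.$$
The Brunn–Minkowski inequality then gives $(|K+\sum_iL_i|/|K|)^{1/n}\le2\alpha-1\le\alpha^2$.

### D. Performance of the greedy algorithm

Let $f^+$ be the metric obtained by replacing every candidate cost $c_i(x)$ by $c_i(x/e)$. Let $S_\ell^+$ be the set chosen by $\ell$ greedy steps on $f^+$. Either algorithm stops if it exhausts $V$.

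**Theorem 4.**

(a) If the candidate costs have order $q>1$, then $f(S_\ell)\ge(1-e^{-\gamma_q\ell/k})f^*$. In particular, under arbitrary hard convex constraints,
$$f(S_k)\ge0.477\,f^*.$$

(b) For arbitrary costs, $f^+(S_\ell^+)\ge(1-e^{-\ell/k})f^*$ and $f(S_\ell^+)\ge(1-e^{-\ell/k})f^*-n$.

*Proof.* We use the recursion of [4], [23]. Let $O$ be an optimal set. For (a), monotonicity and Theorem 3 give
$$f^*-f(S_j)\le\frac1{\gamma_q}\sum_{a\in O\setminus S_j}\Delta(a\,|\,S_j)\le\frac k{\gamma_q}\big(f(S_{j+1})-f(S_j)\big).$$
Each step thus multiplies the gap by at most $1-\gamma_q/k$.

For (b), let $\tilde c$ be the total cost of the amplified placement $S_j^+$. Since $c_i(x/e)\le c_i(x)$, convolving $\tilde c$ with the costs $c_a$, $a\in O\setminus S_j^+$, gives a function no larger than $c_O$. Theorem 2 with $\gamma=1$ and baseline $\tilde c$ therefore gives
$$f^*-f^+(S_j^+)\le k\big(f^+(S_{j+1}^+)-f^+(S_j^+)\big),$$
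which proves the first claim. Since also $c_0(x)\ge c_0(x/e)$, the amplified total cost of any $S$ at $x$ is at least $c_S(x/e)$. Hence $f^+(S)\le f(S)+n$. $\blacksquare$

Part (b) covers fuel budgets. Its additive term is a factor $e$ in the mean radius $|\mathcal R_S|^{1/n}$, whatever the number of actuators.

Part (a) also leads to a guarantee on the volume itself, with no actuators installed beforehand. The regularization is the one used for Gramians in [25]. Let $\mathbf B$ be the Euclidean unit ball.

**Corollary 2.** Consider hard constraints ($q=\infty$) or a shared budget of degree $q>1$, with no installed actuators. Let $v^*$ be the largest volume reachable with $k$ actuators. Suppose that $v^*\ge|r\mathbf B|$ and $\mathcal R_V\subseteq\rho\mathbf B$. For $\delta\in(0,1/2)$, a greedy algorithm finds $S$ with
$$|\mathcal R_S|\ge(1-2\delta)v^*,\qquad |S|=O\Big(\frac k{\gamma_q}\log\frac{2n\log(2\rho/r)}{\delta}\Big).$$

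*Proof.* Add a fictitious baseline actuator of the same type with reachable set $\varepsilon\mathbf B$, where $\varepsilon=\delta\rho\,(r/2\rho)^n$. The reachable set of $S$ then lies between $\mathcal R_S$ and $\mathcal R_S+\varepsilon\mathbf B$, and $f^*\le F:=n\log(1+\rho/\varepsilon)$. After $\lceil(k/\gamma_q)\log(F/\delta)\rceil$ steps, Theorem 4(a) gives $|\mathcal R_S+\varepsilon\mathbf B|\ge e^{-\delta}v^*$. By Steiner's formula and the monotonicity of intrinsic volumes [21],
$$|\mathcal R_S+\varepsilon\mathbf B|-|\mathcal R_S|\le\big((\rho+\varepsilon)^n-\rho^n\big)|\mathbf B|\le\delta v^*.\qquad\blacksquare$$

### E. Sensors with bounded noise

Let the initial state lie in an origin-symmetric convex body $K_0$. For sensor $i$, let $C_i$ be the set of initial states whose output could be mistaken for zero. We assume that $C_i$ is closed, convex and symmetric, with nonempty interior. An example is $\{x:\sup_{\tau\le T}|v_i^Te^{A\tau}x|\le1\}$. The states consistent with a zero record form $K_S=K_0\cap\bigcap_{i\in S}C_i$. Define
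$$g(S)=\log\frac{|K_0|}{|K_S|},\qquad g^*=\max_{|S|=k}g(S).$$

**Corollary 3.** Take the support functions of $K_0$ and of the $C_i$ as costs. Then $g(S_\ell^+)\ge(1-e^{-\ell/k})g^*-n\log(4e)$.

*Proof.* The cost $c_S$ is the support function of $K_S$, so $Z(c_S)=n!\,|K_S^\circ|$, where $K_S^\circ$ is the polar body. For symmetric convex bodies, Kuperberg's inequality [26] and the Blaschke–Santaló inequality [21] give $2^{-n}|\mathbf B|^2\le|K||K^\circ|\le|\mathbf B|^2$. Thus $|f(S)-g(S)|\le n\log2$ for every $S$, and Theorem 4(b) applies. $\blacksquare$

### F. Computation

For hard constraints and shared budgets, the greedy algorithm can be implemented in randomized polynomial time. Suppose that the support functions $\sigma_i$ of the $\mathcal R_i$ can be evaluated efficiently to any precision. For a scalar input with $|u_i|\le1$, for example,
$$\sigma_i(\xi)=\int_0^T|\xi^Te^{A\tau}B_i|\,d\tau.$$
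The support function of $\mathcal R_S$ is the $\ell_p$ norm of the vector $(\sigma_i)_{i\in S\cup\{0\}}$, with $p=1$ for hard constraints.

Suppose also that $\mathcal R_0$ contains a known ball of radius $r$ and that $\mathcal R_V\subseteq\rho\mathbf B$. The ellipsoid method converts the support function into a weak membership oracle [27, Ch. 4]. The algorithm of Dyer, Frieze and Kannan [28] then estimates $f(S)$ to within $\eta$, with high probability, using time and oracle calls polynomial in $n$, $M$, $\log(\rho/r)$ and $1/\eta$. Each greedy step loses at most $2\eta$, so the bounds of Theorem 4 hold up to an additive $2\ell\eta$.

## IV. Extremal Examples

Both examples use a cone as the baseline. Cones also underlie the lower bounds in [15]. On $\mathbf R^N$ take $c_0(x)=\|x\|_\infty$. Adding the hard constraint $\prod_j[-b_j,b_j]$ gives the cost $c^b(x)=\max_j(|x_j|-b_j)_+$, and
$$Z(c^b)=2^N\int_0^\infty e^{-s}\prod_{j=1}^N(s+b_j)\,ds,\qquad Z(c_0)=2^NN!.\tag{10}$$

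This baseline can be replaced by one of the same type as the candidates. Append $D$ states $y$, on which the candidates do not act, and let
$$K_D=\{(x,y)\in\mathbf R^N\times\mathbf R^D:\ \|x\|_\infty/D+\|y\|_\infty\le1\}.$$
For hard constraints, take $\mathcal R_0=K_D$. The section of $\mathcal R_S$ over $x$ is then a cube of half-side $(1-c_S(x)/D)_+$, so
$$2^{-D}|\mathcal R_S|=\int_{\mathbf R^N}\big(1-c_S(x)/D\big)_+^D\,dx\ \longrightarrow\ Z(c_S)\qquad(D\to\infty).\tag{11}$$

For a budget of degree $q$, use the $q$th power of the gauge of $K_D$ as the baseline cost, and multiply the candidate costs by $q/D$. The half-side becomes the positive part of the supremum of
$$\Big(1-\frac qD\sum_{i\in S}c_i(x_i)\Big)^{1/q}-\frac{\|x_0\|_\infty}D$$
over decompositions $x=x_0+\sum_{i\in S}x_i$ that respect the budget. This is at most $(1-c_S(x)/D)_+$, by Bernoulli's inequality. For fixed $x$ it is at least $1-c_S(x)/D-O(D^{-2})$, by taking an optimal decomposition. Dominated convergence again gives $2^{-D}|\mathcal R_S|\to Z(c_S)$.

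All these instances are realized by the system $\dot x=\sum_iu_i$ on $[0,1]$, with the constraint or cost imposed on $u_i(\tau)$ at each time.

### A. Optimality of the constants

**Theorem 5.** For every $q\in[1,\infty]$, the infimum of the submodularity ratio over all systems with hard constraints ($q=\infty$), or with a shared budget of degree $q$, equals $\gamma_q$. Thus the exponents in Corollary 1 are optimal, even for symmetric sets.

*Proof.* By Theorem 3 and the construction above, it suffices to find examples with baseline $\|x\|_\infty$ in which $\sum_if(\{i\})/f(V)$ is at most $\gamma_q+o(1)$.

*Case $q=\infty$.* Take $N$ scalar actuators with reachable sets $[-aN,aN]e_i$. By (10) and Stirling's formula,
$$f(\{i\})=\log(1+a),\qquad f(V)\ge\log\frac{(aN)^N}{N!}=N(1+\log a)-O(\log N).$$
For $a=\gamma_\infty/(1-\gamma_\infty)$, the equality case of (2) gives $\log(1+a)=\gamma_\infty(1+\log a)$. Let $N\to\infty$.

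*Case $q<\infty$.* Split $N=md$ coordinates into $m\ge2$ blocks of size $d$. Actuator $i$ acts only on block $i$, with cost
$$c_i(x)=\frac dq\Big(\frac{\|x\|_\infty}{aN}\Big)^q.$$
Together, the actuators reach the cube $[-aN,aN]^N$ at cost at most $N/q$. Hence
$$f(V)\ge N(1-1/q+\log a)-O(\log N).\tag{12}$$

To bound $f(\{i\})$, define $z_j\ge0$ by $(d/q)(z_j/a)^q=j$ for $j=0,1,\dots$ Let $b(j)$ equal $Nz_j$ on block $i$ and zero elsewhere. Rounding the cost spent by actuator $i$ up to an integer gives
$$e^{-c_{\{i\}}}\le\sum_{j\ge0}e^{1-j}e^{-c^{b(j)}}.$$
By (10),
$$\frac{Z(c^{b(j)})}{Z(c_0)}=\sum_{l=0}^d\binom dl(Nz_j)^l\frac{(N-l)!}{N!}\le\Big(1+\frac{mz_j}{m-1}\Big)^d.$$
For $\eta\in(0,1)$, split $e^{-j}=e^{-\eta j}e^{-(1-\eta)j}$ and sum over $j$ to obtain
$$f(\{i\})\le d\,\max_{z\ge0}\Big[\log\Big(1+\frac{mz}{m-1}\Big)-\frac{1-\eta}q\Big(\frac za\Big)^q\Big]+\log\frac e{1-e^{-\eta}}.$$
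Let $d\to\infty$, and then $m\to\infty$ and $\eta\to0$. Together with (12), this bounds the infimum of the ratio by
$$\frac{\Lambda(a)}{1-1/q+\log a},\qquad\Lambda(a)=\max_{z\ge0}\Big[\log(1+z)-\frac1q\Big(\frac za\Big)^q\Big],$$
whenever the denominator is positive.

For $q>1$, put $\gamma=\gamma_q$ and $t=\gamma^{1/q}$, and choose $a$ with $ta=\gamma/(1-\gamma)$. The function in brackets is concave, and its derivative vanishes at $z=ta$. The equality case of (2) gives
$$\Lambda(a)=\log(1+ta)-\gamma/q=\gamma\,(1-1/q+\log a).$$
Since $\Lambda(a)>0$, the denominator is positive and the quotient is $\gamma_q$.

For $q=1$ and $a>1$, we have $\Lambda(a)=\log a-1+1/a$. The quotient $\Lambda(a)/\log a$ tends to $0$ as $a\downarrow1$. $\blacksquare$

### B. Limits of efficient placement

Theorem 5 does not by itself exclude another algorithm with the guarantee $1-1/e\approx0.632$ known for Gramians. The next result does.

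**Theorem 6.** Unless P = NP, no polynomial-time algorithm always returns $k$ actuators with $f(S)\ge0.614f^*$. This holds even for $A=0$ and hard constraints given by explicit symmetric polytopes.

*Proof.* We use Feige's theorem [29, Thm. 5.3 and its proof]. Fix $\beta\in(0,1/e)$, and consider families of subsets of $\{1,\dots,N\}$, each of size $N/k$. It is NP-hard to distinguish families in which $k$ sets partition the ground set from families in which every $k$ sets leave at least $\beta N$ points uncovered. By duplicating points, we may assume that $N$ is large.

Let $a=7$, $D=N^2$ and $\mathcal R_0=K_D$. Each set in the family becomes a box with half-side $aN$ on its own coordinates and zero elsewhere. A placement $S$ of size $k$ produces a box whose half-sides $b_j$ have average $aN$. Write $v(S)=2^{-N-D}|\mathcal R_S|$. By (10) and (11),
$$N^Ne^{-N-1}\le N^N(1-1/N)^{N^2}\le v(\emptyset)\le N!.$$

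If $S$ is a partition, then $v(S)\ge(aN)^N$. In that case
$$f^*\ge N(1+\log7)-O(\log N),\qquad 1+\log 7>2.945.$$

Suppose instead that $S$ leaves at least $\beta N$ points uncovered. Put $L=aN/(1-\beta)$ and $\lambda=1-(1-\beta)^2/a$. Concavity of the logarithm gives
$$\prod_j(s+b_j)\le s^{\beta N}(s+L)^{(1-\beta)N}\le s^{\beta N}L^{(1-\beta)N}e^{(1-\lambda)s}.$$
By (10) and (11), $v(S)\le L^{(1-\beta)N}\,\Gamma(\beta N+1)\,\lambda^{-\beta N-1}$. Therefore
$$\frac{f(S)}N\le(1-\beta)\log\frac a{1-\beta}+\beta\log\frac\beta\lambda+1-\beta+o(1).$$
At $\beta=1/e$, the constant on the right is $1.8058\ldots$, which is less than $0.614\times2.945$.

Fix $\beta<1/e$ close enough to $1/e$ that this strict inequality persists. Whenever a partition exists, the algorithm must then return a placement that leaves fewer than $\beta N$ points uncovered. Counting those points distinguishes the two cases. $\blacksquare$

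## V. Conclusions and Outlook

The greedy approach to volumetric actuator placement extends from Gramians to linear systems with arbitrary convex input constraints. Exact submodularity is lost, but only by a universal factor. We have determined this factor for hard constraints and for every homogeneous budget, and shown that some loss in the approximation guarantee is unavoidable unless P = NP. Geometrically, the result is a sharp Plünnecke–Ruzsa inequality for convex bodies in which neither the dimension nor the number of summands appears.

Several questions remain. The best guarantee achievable in polynomial time under hard constraints lies between $0.477$ and $0.614$, and we have not determined it. If all actuators, including the installed ones, are amplitude-bounded scalar inputs, the worst-case submodularity ratio is at least $\gamma_\infty$ and, by [11], less than 1. Our guarantee for sensors has an additive term, and a purely multiplicative one would need a different argument. Finally, state constraints and nonlinear dynamics destroy superposition and are not covered here.

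## References

[1] Y.-Y. Liu, J.-J. Slotine and A.-L. Barabási, "Controllability of complex networks," *Nature*, 2011.

[2] F. Pasqualetti, S. Zampieri and F. Bullo, "Controllability metrics, limitations and algorithms for complex networks," *IEEE Trans. Control Netw. Syst.*, 2014.

[3] T. H. Summers, F. L. Cortesi and J. Lygeros, "On submodularity and controllability in complex dynamical networks," *IEEE Trans. Control Netw. Syst.*, 2016. arXiv:1404.7665.

[4] G. L. Nemhauser, L. A. Wolsey and M. L. Fisher, "An analysis of approximations for maximizing submodular set functions I," *Math. Program.*, 1978.

[5] A. Olshevsky, "On (non)supermodularity of average control energy," *IEEE Trans. Control Netw. Syst.*, 2018.

[6] T. Summers and M. Kamgarpour, "Performance guarantees for greedy maximization of non-submodular controllability metrics," *European Control Conf.*, 2019.

[7] L. F. O. Chamon, G. J. Pappas and A. Ribeiro, "Approximate supermodularity of Kalman filter sensor selection," arXiv:1912.03799.

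[8] C. N. Viswanathan, R. W. Longman and P. W. Likins, "A degree of controllability definition: fundamental concepts and application to modal systems," *J. Guid. Control Dyn.*, 1984.

[9] T. Hu and Z. Lin, *Control Systems with Actuator Saturation*, Birkhäuser, 2001.

[10] M. Fradelizi, M. Madiman, M. Meyer and A. Zvavitch, "On the volume of the Minkowski sums of zonoids," *J. Funct. Anal.*, 2024.

[11] R. Skorupinski, "Zonoid volumes are not log-submodular," arXiv:2608.07702.

[12] M. Fradelizi, A. Hubard, A. Manui, C. S. Ndiaye, S. Wang and A. Zvavitch, "Volume and projection inequalities I: zonoids and Courtade's conjecture," arXiv:2608.12681.

[13] I. Z. Ruzsa, "The Brunn–Minkowski inequality and nonconvex sets," *Geom. Dedicata*, 1997.

[14] S. Bobkov and M. Madiman, "Reverse Brunn–Minkowski and reverse entropy power inequalities for convex measures," *J. Funct. Anal.*, 2012.

[15] M. Fradelizi, M. Madiman and A. Zvavitch, "Sumset estimates in convex geometry," *Int. Math. Res. Not.*, 2024. arXiv:2206.01565.

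[16] M. Madiman, A. Manui, B. Zawalski and A. Zvavitch, "Integral inequalities for α-convolutions of α-concave functions," arXiv:2608.10456.

[17] S. Alesker, S. Dar and V. Milman, "A remarkable measure preserving diffeomorphism between two convex bodies in $\mathbf R^n$," *Geom. Dedicata*, 1999.

[18] B. Lehmann and J. Xiao, "Correspondences between convex geometry and complex geometry," arXiv:1607.06161.

[19] C. S. Ndiaye, "A note on Bézout type inequalities for mixed volumes and Minkowski sums," arXiv:2304.12065.

[20] R. J. McCann, "A convexity principle for interacting gases," *Adv. Math.*, 1997.

[21] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge, 2014.

[22] R. J. Aumann, "Integrals of set-valued functions," *J. Math. Anal. Appl.*, 1965.

[23] A. Das and D. Kempe, "Submodular meets spectral: greedy algorithms for subset selection, sparse approximation and dictionary selection," *ICML*, 2011.

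[24] C. Villani, *Topics in Optimal Transportation*, AMS, 2003.

[25] V. Tzoumas, M. A. Rahimian, G. J. Pappas and A. Jadbabaie, "Minimal actuator placement with bounds on control effort," *IEEE Trans. Control Netw. Syst.*, 2016.

[26] G. Kuperberg, "From the Mahler conjecture to Gauss linking integrals," *Geom. Funct. Anal.*, 2008.

[27] M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer, 1988.

[28] M. Dyer, A. Frieze and R. Kannan, "A random polynomial-time algorithm for approximating the volume of convex bodies," *J. ACM*, 1991.

[29] U. Feige, "A threshold of ln n for approximating set cover," *J. ACM*, 1998.
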